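\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newcommand{\f}{\varphi}
\newcommand{\Gt}{{\rm G}_2}
\newcommand{\ip}{\,\lrcorner\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\B}{\mathcal B}
\newcommand{\Har}{\mathcal H}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\subjclass[2020]{53E99, 53C25, 53C29, 58J35}

\begin{document}
\title{Dynamical stability of complete noncompact ${\rm G}_2$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every complete noncompact torsion-free $\Gt$-manifold of bounded geometry is dynamically stable under the Laplacian flow, whatever the shape of its ends. This follows from a stability theorem for flows of closed forms which requires no spectral gap. The same theorem applies to Grigorian's modified Laplacian coflow.
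\end{abstract}
\maketitle

\section{Introduction}
In \cite{Bryant} Bryant proposed the {\em Laplacian flow} $\partial_t\f=\Delta_\f\f$ as a way of deforming a closed $\Gt$-structure towards a torsion-free one. On a compact manifold the flow is well-posed by the work of Bryant and Xu \cite{BX}, and it increases Hitchin's volume functional \cite{Hitchin}.

In \cite{LW} Lotay and Wei showed that compact torsion-free $\Gt$-manifolds are dynamically stable: a nearby cohomologous structure flows for all time and converges to a diffeomorphic copy of the torsion-free one (see also the earlier preprint \cite{XY}). In \cite{BV} Bedulli and Vezzoni isolated the mechanism behind this fact. They obtained a stability theorem for a whole class of flows of closed forms on compact manifolds, and applied it to the modified Laplacian coflow of Grigorian \cite{Gri}. Recently Li and Li \cite{LL} weakened the closeness assumption of \cite{LW} to $C^0$-closeness. All these results rely on the positivity of the first eigenvalue of the Laplacian on exact forms.

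Many of the known $\Gt$-manifolds are noncompact. They include the asymptotically conical metrics of Bryant and Salamon \cite{BS}, asymptotically cylindrical metrics \cite{KN}, and asymptotically locally conical metrics \cite{BGGG,FHN}. In the asymptotically conical case the short-time theory of the Laplacian flow was recently established by Khan \cite{Khan}. As far as we know, the stability of the flow was open for each of these manifolds. The compact argument cannot be repeated, because a complete noncompact $\Gt$-manifold never has a spectral gap on exact $3$-forms (remark \ref{nogap}). For the Ricci flow the analogous question has been answered on Euclidean space \cite{SSS,KoL} and on integrable, linearly stable ALE spaces \cite{DK,KP}, by methods which use the Euclidean structure at infinity.

In the present paper we solve the problem for all complete noncompact $\Gt$-manifolds $(M,\bar\f)$ with bounded curvature and positive injectivity radius (theorem \ref{laplacian}). If $\f_0$ is closed and $\f_0-\bar\f$ is small in $L^2\cap C^0$, the Laplacian flow exists for all time. Up to diffeomorphisms it stays close to $\bar\f$ and converges to a torsion-free structure, determined by the reduced $L^2$-cohomology class of $\f_0-\bar\f$. If $\f_0-\bar\f$ has a square-integrable primitive, the flow itself converges to a diffeomorphic copy of $\bar\f$, as in the compact case.

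We follow the scheme of \cite{BV}. The flow is regarded as an evolution along exact forms, where its linearization has a sign. An $L^2$-estimate is then improved by an interior estimate, and the result is integrated in time. In \cite{BV} the exactness of the velocity serves to bring in the first eigenvalue. We use it instead to estimate a {\em primitive} of the velocity. This device is familiar from the theory of viscous shocks \cite{Goodman}, and here it replaces the spectral gap. For the Laplacian flow we show moreover that the gauge-fixed equation is almost the gradient flow of a uniformly convex energy, obtained by correcting Hitchin's functional. Its limit solves a nonlinear Hodge problem of the type studied in \cite{Sibner}. The short-time estimates are modelled on those of Koch and Lamm \cite{KoL}.

Section \ref{statement} contains the general stability theorem. Sections \ref{secflow} and \ref{seccoflow} apply it to the Laplacian flow and to the modified Laplacian coflow. The general theorem is proved in section \ref{secproof}.

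\section{Statement of the main result}\label{statement}
Let $(M,g)$ be a connected, oriented, complete Riemannian manifold of {\em bounded geometry}. This means that the injectivity radius is positive and that the curvature is bounded together with each of its covariant derivatives. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the $L^2$-norm and the $L^2$-product, $H^k$ for the Sobolev spaces, and $H^\infty=\bigcap_kH^k$. The $C^k$-norms and the H\"older norms are always uniform over $M$, and we set
$$
[\theta]=\|\theta\|+\|\theta\|_{C^0}\,.
$$
Sobolev embeddings, elliptic estimates and integration by parts in $H^1$ hold as on a compact manifold \cite{Shubin}. The heat semigroup $e^{-t\Delta}$ of the Hodge Laplacian preserves $H^\infty$ and commutes with $d$.

Let $\B^p$ be the $L^2$-closure of the differentials of compactly supported $(p-1)$-forms, and let $\Har^p$ be the space of $L^2$ harmonic $p$-forms. The space of closed $L^2$ forms is the orthogonal sum $\Har^p\oplus\B^p$, and its quotient by $\B^p$ is the {\em reduced $L^2$-cohomology}. If $\theta=d\beta\in H^\infty$ with $\beta\in L^2$, then $\theta\in\B^p$. Projecting $\beta$ orthogonally to the closed forms, we may assume that $d^*\beta=0$ without increasing $\|\beta\|$. Then $\beta\in H^\infty$ by elliptic regularity, and we always make this choice.

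We study the evolution problem for $p$-forms
\begin{equation}\label{problem}
\partial_t\theta_t=Q(\theta_t):=-\Delta\theta_t+dN(\theta_t)\,,\qquad \theta_{|t=0}=\theta_0\,.
\end{equation}
Solutions are meant to be smooth curves in $H^\infty$. We consider two assumptions.
\begin{enumerate}
\item[1.] $N(\theta)=a(\theta)\nabla\theta$. Here $a$ is a smooth fibre-preserving map from a tube $\{|\theta|<r\}\subset\Lambda^p$ to ${\rm Hom}(T^*M\otimes\Lambda^p,\Lambda^{p-1})$, it vanishes on the zero section, and each of its fibre and covariant derivatives is bounded.
\smallskip
\item[2.] There is a smooth function $W(\theta)=\frac12|\theta|^2+O(|\theta|^3)$ on the tube, with bounded derivatives, having the following property. Let $G$ be its gradient along the fibres and put
$$
Z(\theta)=d^*G(\theta)\,,\qquad R(\theta)=d^*\theta-N(\theta)-Z(\theta)\,.
$$
Then for every closed $\theta\in H^\infty$ with $\|\theta\|_{C^0}$ small enough
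\begin{equation}\label{Rbound}
\|R(\theta)\|\leq C\|\theta\|_{C^0}\|Z(\theta)\|\,.
\end{equation}
\end{enumerate}
For closed $\theta$ we have $Q(\theta)=-d(Z(\theta)+R(\theta))$. Thus assumption 2 says that, up to a small error, \eqref{problem} is the gradient flow of $\int_MW(\theta)$ for the $L^2$-metric on primitives.

\begin{theorem}\label{main}
Under assumption {\rm 1} there exist $\delta,C>0$ such that the following holds for every closed $\theta_0\in H^\infty$.
\begin{enumerate}
\item[A.] Suppose that $\theta_0=d\beta_0$ and $\varepsilon:=\|\beta_0\|+[\theta_0]\leq\delta$. Then \eqref{problem} has a unique solution for $t\in[0,\infty)$. It is closed, it satisfies $[\theta_t]\leq C\varepsilon$, and
\begin{equation}\label{decay}
\sup_{t\geq0}\,t\,\|\theta_t\|_{H^k}^2+\int_0^\infty\|\theta_t\|^2_{H^k}\,dt<\infty\qquad\mbox{for every }k\,.
\end{equation}
\item[B.] Suppose that assumption {\rm 2} also holds, and only that $[\theta_0]\leq\delta$. Then \eqref{problem} has a unique solution for $t\in[0,\infty)$. It is closed, it satisfies $[\theta_t]\leq C[\theta_0]$, and it converges in every $H^k$ to a form $\theta_\infty$. The limit is the only element of $H^\infty\cap(\theta_0+\B^p)$ with
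$$
Z(\theta_\infty)=0\,,\qquad\|\theta_\infty\|_{C^0}\leq C\delta\,.
$$
In particular $\theta_\infty=0$ if and only if $\theta_0\in\B^p$. If $\theta_0=d\beta_0$ for some $\beta_0\in L^2$, of any size, then \eqref{decay} holds.
\end{enumerate}
\end{theorem}

\section{From theorem \ref{main} to the stability of the Laplacian flow}\label{secflow}
In this section and in the next one $(M,\bar\f)$ is a connected, complete, noncompact $7$-manifold with a torsion-free $\Gt$-structure of bounded geometry. Since the metric $g$ is Ricci-flat, it suffices to require bounded curvature and positive injectivity radius. Norms and operators without a subscript refer to $g$. We identify vectors with $1$-forms and put $\bar\psi=*\bar\f$. The Laplacian flow is
\begin{equation}\label{LF}
\partial_t\f_t=\Delta_{\f_t}\f_t\,,\qquad d\f_t=0\,,\qquad\f_{|t=0}=\f_0\,.
\end{equation}
We call a solution {\em bounded} if, on every compact time interval, its metrics are uniformly equivalent to $g$ and each of its derivatives is bounded.

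\begin{theorem}\label{laplacian}
There exist $\delta,C>0$ with the following property. Let $\f_0=\bar\f+\theta_0$, where $\theta_0\in H^\infty$ is closed and $[\theta_0]\leq\delta$. Then \eqref{LF} has a unique bounded solution for $t\in[0,\infty)$. It has the form $\f_t=F_t^*(\bar\f+\theta_t)$ for a smooth family of diffeomorphisms $F_t$ with $F_0={\rm Id}$, and:
\begin{enumerate}
\item[1.] $[\theta_t]\leq C[\theta_0]$ for all $t$.
\item[2.] $\theta_t$ converges in every $H^k$, hence in every $C^k$, to a form $\theta_\infty$ such that $\bar\f+\theta_\infty$ is torsion-free. The limit depends only on the reduced $L^2$-cohomology class of $\theta_0$, and it vanishes exactly when this class does.
\item[3.] If $\theta_0=d\beta_0$ with $\beta_0\in L^2$, then $\|\theta_t\|_{H^k}=O(t^{-1/2})$, the maps $F_t$ converge to a diffeomorphism $F_\infty$, and
$$
\lim_{t\to\infty}\|\f_t-F_\infty^*\bar\f\|_{C^k}=0\qquad\mbox{for every }k\,.
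$$
\end{enumerate}
\end{theorem}

We recall some formulas from \cite{Bryant}. Let $\pi_7,\pi_{14}$ be the projections of $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$, and put $\curl\alpha=*(d\alpha\wedge\bar\psi)$ for a $1$-form $\alpha$. For a vector $U$ and a $2$-form $\beta$ we have
\begin{equation}\label{algebra}
\begin{aligned}
&U\ip\bar\f=*(U\wedge\bar\psi)\,,\qquad U\ip\bar\psi=-*(U\wedge\bar\f)\,,\qquad|U\ip\bar\f|^2=3|U|^2\,,\\
&*(\beta\wedge\bar\f)=2\pi_7\beta-\pi_{14}\beta\,,\qquad\pi_7d\alpha=\tfrac13(\curl\alpha)\ip\bar\f\,.
\end{aligned}
\end{equation}
The form $\curl\alpha$ is coclosed. If $\alpha\in H^\infty$, then $\int_Md\alpha\wedge d\alpha\wedge\bar\f=0$ gives $\|\pi_{14}d\alpha\|^2=2\|\pi_7d\alpha\|^2$, so that
\begin{equation}\label{curl}
\|d\alpha\|=\|\curl\alpha\|\,.
\end{equation}
Every $3$-form can be written uniquely as $\theta=3f^0\bar\f+*(f^1\wedge\bar\f)+f^3$, with $f^0$ a function, $f^1$ a $1$-form and $f^3\in\Omega^3_{27}$. For $\f=\bar\f+\theta$ with $\theta$ small, Joyce's expansion \cite[\S10.3]{Joyce} reads
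\begin{equation}\label{joyce}
*(*_\f\f)=\bar\f+J\theta+q(\theta)\,,\qquad J\theta=4f^0\bar\f+*(f^1\wedge\bar\f)-f^3\,,
\end{equation}
where $q$ is a smooth parallel fibre map with $q(\theta)=O(|\theta|^2)$. We fix the gauge by the vector field
\begin{equation}\label{X}
X(\theta)=7\,df^0+2\curl f^1\,.
\end{equation}
On closed forms this is the linearization at $\bar\f$ of the field of Bryant and Xu \cite{BX}. For closed $\f$ the torsion form $\tau=d^*_\f\f$ lies in the space $\Lambda^2_{14}$ defined by $\f$, and
$$
\Delta_\f\f+\mathcal L_{X(\theta)}\f=d\big(\tau+X(\theta)\ip\f\big)\,.
$$

\begin{lemma}\label{structure}
There are $a$ and $W$ satisfying assumptions {\rm 1} and {\rm 2} such that, for every closed $\theta\in H^\infty$ with $\|\theta\|_{C^0}$ small,
$$
Q(\theta)=d\big(\tau+X(\theta)\ip\f\big)\qquad\mbox{and}\qquad\|\tau\|+\|X(\theta)\|\leq C\|Z(\theta)\|\,.
$$
\end{lemma}

\begin{proof}
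Let $v(\theta)=\vol_\f/\vol_{\bar\f}$. By Hitchin's first variation formula the fibre gradient of $3v$ is $*(*_\f\f)$. We define
$$
W(\theta)=\tfrac12\,g(\theta+J\theta,\theta)+g(\bar\f,\theta)-3\big(v(\theta)-1\big)\,.
$$
By \eqref{joyce} its gradient is $G(\theta)=\theta-q(\theta)$, hence $W(\theta)=\frac12|\theta|^2+O(|\theta|^3)$.

Write $X=X(\theta)$. From \eqref{algebra} we get
$$
d^*(f^0\bar\f)=-df^0\ip\bar\f\,,\qquad d^*\!*(f^1\wedge\bar\f)=-*(df^1\wedge\bar\f)=df^1-(\curl f^1)\ip\bar\f\,.
$$
Since $\theta+J\theta=7f^0\bar\f+2*(f^1\wedge\bar\f)$, it follows that $d^*(\theta+J\theta)=2df^1-X\ip\bar\f$. Now put
$$
\sigma=-*d(*_\f\f)=d^*\big(J\theta+q(\theta)\big)\,.
$$
Then $\tau=*_\f*\sigma$, and
\begin{equation}\label{Z}
Z(\theta)=d^*\big(\theta-q(\theta)\big)=2df^1-X\ip\bar\f-\sigma\,.
\end{equation}
We define
$$
N(\theta)=d^*q(\theta)+(\tau-\sigma)+X\ip\theta\,.
$$
Each summand is linear in $\nabla\theta$, with a coefficient which is a smooth parallel function of $\theta$ vanishing at $0$. So assumption 1 holds. Moreover $R(\theta)=\sigma-\tau-X\ip\theta$, and \eqref{Z} gives $\tau+X\ip\f=2df^1-Z-R$. For closed $\theta$ this yields the formula for $Q$.

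We have $|\tau-\sigma|\leq C|\theta||\sigma|$ and $|R|\leq C|\theta|(|\sigma|+|X|)$. It therefore remains to prove that $\|\sigma\|+\|X\|\leq C\|Z\|$. Since $\tau$ lies in the space $\Lambda^2_{14}$ of $\f$, we have $|\pi_7\sigma|\leq C|\theta||\sigma|$. By \eqref{Z} and \eqref{algebra},
$$
\pi_7Z=-\big(7df^0+\tfrac43\curl f^1\big)\ip\bar\f-\pi_7\sigma\,.
$$
The forms $df^0$ and $\curl f^1$ are $L^2$-orthogonal. Using also \eqref{curl}, we obtain
$$
\|df^0\|+\|df^1\|+\|X\|\leq C\|Z\|+C\|\theta\|_{C^0}\|\sigma\|\,.
$$
Then \eqref{Z} gives $\|\sigma\|\leq C\|Z\|+C\|\theta\|_{C^0}\|\sigma\|$. The last term is absorbed when $\|\theta\|_{C^0}$ is small.
\end{proof}

To remove the gauge we need $X(\theta_t)$ to be integrable in time, which does not follow directly from \eqref{decay}. The missing decay comes from the heat kernel on $1$-forms. Parallel bundle maps commute with $\Delta$, so the operator \eqref{X} satisfies
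\begin{equation}\label{Xprop}
X\Delta=\Delta X\,,\qquad\|X\omega\|^2\leq C\la\Delta\omega,\omega\ra\quad\mbox{for }\omega\in H^\infty\,.
\end{equation}

\begin{lemma}\label{gauge}
Let $X$ be a first order operator from $p$-forms to $1$-forms with parallel coefficients, satisfying \eqref{Xprop}. Under assumption {\rm 1}, let $\theta_t$ be a solution to \eqref{problem} with values in the tube, such that \eqref{decay} holds and $\theta_0=d\beta_0$ with $\beta_0\in L^2$. Then
$$
\int_0^\infty\|X\theta_t\|_{C^k}\,dt<\infty\qquad\mbox{for every }k\,.
$$
\end{lemma}

\begin{proof}
Since $M$ is noncompact and Ricci-flat, ${\rm Vol}\,B(x,\rho)\geq c\,\rho\,{\rm Vol}\,B(x,1)$ for $\rho\geq1$, with $c>0$ universal \cite{Yau}. The volumes of unit balls are bounded below. The Li--Yau estimate \cite{LY} for the scalar heat kernel then gives
$$
p_s(x,x)\leq \frac{C}{{\rm Vol}\,B(x,\sqrt s)}\leq Cs^{-1/2}\qquad\mbox{for }s\geq1\,.
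$$
On $1$-forms $\Delta=\nabla^*\nabla$, so $|e^{-s\Delta}\alpha|\leq e^{-s\Delta}|\alpha|$ by Kato's inequality. Hence $\|e^{-s\Delta}\alpha\|_{C^0}\leq Cs^{-1/4}\|\alpha\|$ for $s\geq\frac12$.

Let $\omega\in H^\infty$ be a $(p-1)$-form. By \eqref{Xprop} and the spectral theorem,
$$
\|Xde^{-s\Delta}\omega\|\leq C\|\Delta e^{-s\Delta}\omega\|\leq Cs^{-1}\|\omega\|\,.
$$
For $t\geq2$ and $s=(t-1)/2$ we write $Xde^{-t\Delta}=e^{-\Delta}e^{-s\Delta}Xde^{-s\Delta}$, and recall that $e^{-\Delta}$ is bounded from $C^0$ to $C^k$. For $t\leq2$ we use the embedding $H^{k+4}\subset C^k$. Altogether
$$
\|Xde^{-t\Delta}\omega\|_{C^k}\leq C_k(1+t)^{-5/4}\|\omega\|_{H^{k+6}}\qquad\mbox{for }t\geq0\,.
$$
By Duhamel's formula,
$$
X\theta_t=Xde^{-t\Delta}\beta_0+\int_0^tXde^{-(t-s)\Delta}N(\theta_s)\,ds\,.
$$
Since $H^{k+6}$ is an algebra and $a(0)=0$, we have $\|N(\theta_s)\|_{H^{k+6}}\leq C\|\theta_s\|^2_{H^{k+7}}$, which is integrable by \eqref{decay}. The function $(1+t)^{-5/4}$ is integrable too, and so is the convolution of the two.
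\end{proof}

\begin{proof}[Proof of theorem \ref{laplacian}] We proceed in three steps.

\smallskip
\noindent{\em Step $1$: existence and convergence up to diffeomorphisms.} By lemma \ref{structure} we can apply part B of theorem \ref{main}. Let $\theta_t$ be the resulting solution. The vector fields $X_t=X(\theta_t)$ are bounded with all derivatives on compact time intervals, so the equation
$$
\partial_tF_t=-X_t\circ F_t\,,\qquad F_0={\rm Id}
$$
defines diffeomorphisms for all $t\geq0$. Then $\f_t=F_t^*(\bar\f+\theta_t)$ is a bounded solution to \eqref{LF}. Since $Z(\theta_\infty)=0$, lemma \ref{structure} shows that $\bar\f+\theta_\infty$ is torsion-free. This proves items 1 and 2.

\smallskip
\noindent{\em Step $2$: convergence of the original flow.} In the situation of item 3, estimate \eqref{decay} holds and lemma \ref{gauge} applies. By Gronwall's lemma the differentials of $F_t$ and $F_t^{-1}$ are bounded, with all their derivatives, uniformly in $t$. For $s<t$ the distance between $F_s$ and $F_t$ is at most $\int_s^t\|X_u\|_{C^0}du$. The same holds for the inverses up to a constant factor. So $F_t$ and $F_t^{-1}$ converge smoothly to mutually inverse maps $F_\infty$ and $F_\infty^{-1}$. Finally
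$$
\f_t-F_\infty^*\bar\f=F_t^*\theta_t+\int_t^\infty F_s^*(\mathcal L_{X_s}\bar\f)\,ds\,,
$$
and both terms tend to $0$ in every $C^k$.

\smallskip
\noindent{\em Step $3$: uniqueness.} We argue as in \cite{BX}. Let $\f'_t$ be a bounded solution which agrees with $\f_t$ up to time $t_0$. After pulling back by $F_{t_0}^{-1}$ we may assume that $t_0=0$ and that $\f_0-\bar\f$ is $C^0$-small. Consider the quasilinear system
$$
\partial_tF'_t=-X(\tilde\f_t-\bar\f)\circ F'_t\,,\qquad\tilde\f_t=(F_t'^{-1})^*\f'_t\,,\qquad F_0'={\rm Id}\,.
$$
The principal part of its linearization in the direction $U$ is that of $X(\mathcal L_U\tilde\f_t)$. By the tables of \cite{Bryant}, the form $\mathcal L_U\bar\f$ has $f^0=-\frac17d^*U$ and $f^1=-\frac12\curl U$, and $\curl\curl=d^*d$. Hence $X(\mathcal L_U\bar\f)=-\Delta U$. The system is therefore strongly parabolic while $\tilde\f_t$ is $C^0$-close to $\bar\f$, and it has a short-time solution with bounded derivatives. Then $\tilde\f_t-\bar\f$ solves \eqref{problem}, so it equals $\theta_t$ by the uniqueness in lemma \ref{interior}. It follows that $F'_t=F_t$ and $\f'_t=\f_t$ slightly beyond $t_0$.
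\end{proof}

\subsection{Examples and Remarks}
We first record two consequences for the geometry of $(M,\bar\f)$. The first extends the unobstructedness of $L^2$ deformations to arbitrary ends. Deformation theories for cylindrical and conical ends were developed in \cite{Nor} and \cite{KL}.

\begin{cor}
For every sufficiently small $h\in\Har^3$ there is a complete torsion-free $\Gt$-structure $\bar\f+\theta$ with $\theta-h\in\B^3$ and $\|\theta-h\|\leq C\|h\|^2$.
\end{cor}

\begin{proof}
By elliptic regularity $h\in H^\infty$ and $[h]\leq C\|h\|$. Let $\theta$ be the limit given by theorem \ref{laplacian} for $\theta_0=h$. Both $h$ and $G(\theta)=\theta-q(\theta)$ are orthogonal to $\B^3$. So $\|\theta-h\|^2=\la q(\theta),\theta-h\ra\leq C[\theta]^2\|\theta-h\|$.
\end{proof}

The second is a noncompact version of Hitchin's theorem \cite{Hitchin} that torsion-free structures are local maxima of the volume. For $\f=\bar\f+\theta$ define
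$$
\mathcal V(\theta)=\int_M\big(\vol_\f-\vol_{\bar\f}-\tfrac13\,\theta\wedge\bar\psi\big)\,.
$$
The integrand is $O(|\theta|^2)$. When $\theta$ has a compactly supported primitive, $\mathcal V(\theta)$ is just the change in volume.

\begin{cor}
If $\theta_0\in H^\infty\cap\B^3$ and $[\theta_0]\leq\delta$, then $\mathcal V(\theta_0)\leq0$. Equality holds if and only if $\bar\f+\theta_0$ is torsion-free.
\end{cor}

\begin{proof}
In the notation of lemma \ref{structure}, with $\f=\bar\f+\theta_t$, we have
$$
3\frac{d}{dt}\mathcal V(\theta_t)=\la\sigma,\tau+X\ip\f\ra=\int_M(\tau+X\ip\f)\wedge*_\f\tau=\int_M|\tau|^2_\f\vol_\f\,.
$$
Since $\mathcal V(\theta_t)\to0$, the inequality follows, with equality exactly when $\tau$ vanishes for all $t$. By uniqueness this happens if and only if it vanishes at $t=0$.
\end{proof}

\begin{ex}
If $M$ is asymptotically conical, then $\Har^3\cong H^3_c(M)$ by \cite{HHM}. This group vanishes for the Bryant--Salamon metric on $S^3\times\mathbb R^4$. There, every small closed perturbation flows back to $\bar\f$ up to diffeomorphisms.

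On $\Lambda^2_-S^4$ and $\Lambda^2_-\mathbb{CP}^2$ we have $\Har^3\cong\mathbb R$ and $H^3(M)=0$. A small nonzero $\theta_0\in\Har^3$ is then exact, and yet $\theta_\infty\neq0$. So reduced $L^2$-cohomology cannot be replaced by de Rham cohomology in item 2.
\end{ex}

\begin{ex}
If $M$ is asymptotically cylindrical, then $\Har^3$ injects into $H^3(M)$ by \cite{APS}. Hence every small exact perturbation has $\theta_\infty=0$. Theorem \ref{laplacian} also covers the asymptotically locally conical manifolds, and the products of a Calabi--Yau threefold of bounded geometry with a line.
\end{ex}

\begin{rem}\label{nogap}
The volume of $M$ is infinite and grows at most polynomially. So $0$ belongs to the spectrum of the scalar Laplacian and is not an eigenvalue. For every $\lambda>0$ there is thus a function $u\neq0$ with spectral support in $(0,\lambda]$. The exact form $d(du\ip\bar\f)$ has spectral support in the same interval, and it is nonzero because $f^0=-\frac17\Delta u$. Hence the exponential decay of \cite{BV,LW} fails already for the linearized flow.
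\end{rem}

\begin{rem}
When $\theta_0$ has no square-integrable primitive, we obtain convergence only up to diffeomorphisms. We do not know whether $\f_t$ itself always converges. Manifolds whose injectivity radius tends to zero at infinity are not covered by our argument.
\end{rem}

\section{From theorem \ref{main} to the stability of the modified Laplacian coflow}\label{seccoflow}
Once the orientation is fixed, a $\Gt$-structure is determined by its $4$-form $\psi$, and we write $\f=*_\psi\psi$. Grigorian's modified Laplacian coflow \cite{Gri} with parameter $A=0$ is
\begin{equation}\label{coflow}
\partial_t\psi_t=\Delta_{\psi_t}\psi_t-2d\big((\tr T_t)\f_t\big)\,,\qquad d\psi_t=0\,,\qquad\psi_{|t=0}=\psi_0\,,
\end{equation}
where $\tr T=\frac14*_\psi(d\f\wedge\f)$. Its stability on compact manifolds was proved in \cite{BV}.

\begin{theorem}
There exists $\delta>0$ with the following property. Let $\psi_0=\bar\psi+d\beta_0$, where $d\beta_0\in H^\infty$ and $\|\beta_0\|+[d\beta_0]\leq\delta$. Then \eqref{coflow} has a unique bounded solution for $t\in[0,\infty)$. It converges in every $C^k$-norm to $F_\infty^*\bar\psi$, for a diffeomorphism $F_\infty$ of $M$.
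\end{theorem}

\begin{proof}
Write $\psi=\bar\psi+\vartheta$ with $\vartheta=4f^0\bar\psi+f^1\wedge\bar\f-*f^3$, and define $X(\vartheta)$ by \eqref{X}. This operator again satisfies \eqref{Xprop}. Adding $\mathcal L_{X(\vartheta)}\psi$ to the right-hand side of \eqref{coflow} gives $\partial_t\vartheta=dP(\vartheta)$, where
$$
P(\vartheta)=*_\psi d\f-2(\tr T)\f+X(\vartheta)\ip\psi\,.
$$
Since $\bar\psi$ is parallel, $P(\vartheta)=b(\vartheta)\nabla\vartheta$ for a smooth parallel fibre map $b$.

We compute the linear part $b(0)\nabla\vartheta$, as in \cite{Gri,BV}. By \eqref{joyce} the linearization of $\f$ is $\theta=3f^0\bar\f+*(f^1\wedge\bar\f)+f^3$, so that $\theta+*\vartheta=7f^0\bar\f+2*(f^1\wedge\bar\f)$. The tables of \cite{Bryant} give
$$
*d*(f^1\wedge\bar\f)=d(f^1\ip\bar\f)+(d^*f^1)\bar\f+*(\curl f^1\wedge\bar\f)\,.
$$
Together with \eqref{algebra} this yields
$$
*d\theta=-d^*\vartheta+2d(f^1\ip\bar\f)+2(d^*f^1)\bar\f-X(\vartheta)\ip\bar\psi\,.
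$$
Since $\theta\wedge\bar\f=-4*f^1$, the linearization of $\tr T$ is $\frac14*d(\theta\wedge\bar\f)=d^*f^1$. Therefore
$$
b(0)\nabla\vartheta=-d^*\vartheta+2d(f^1\ip\bar\f)\,.
$$
On closed forms the gauge-fixed flow is thus \eqref{problem} with $a=b-b(0)$, and assumption 1 holds.

Part A of theorem \ref{main} provides a long-time solution satisfying \eqref{decay}, and lemma \ref{gauge} applies to it. The proof of theorem \ref{laplacian} can now be repeated with $\bar\psi$ in place of $\bar\f$. For the uniqueness, note that $\mathcal L_U\bar\psi$ and $\mathcal L_U\bar\f$ have the same components $f^0$ and $f^1$.
\end{proof}

\section{Proof of theorem \ref{main}}\label{secproof}
Throughout this section assumption 1 is in force. The constants $C,C_k$ depend only on $(M,g)$, $a$, $W$ and $k$. We use the standard smoothing estimate in H\"older spaces on a manifold of bounded geometry (see \cite{Lunardi,BGIM}): for $0\leq\mu\leq\nu$,
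\begin{equation}\label{smoothing}
\|e^{-t\Delta}\omega\|_{C^\nu}\leq C_{\mu,\nu}\,t^{-(\nu-\mu)/2}\|\omega\|_{C^\mu}\,,\qquad0<t\leq1\,.
\end{equation}

\begin{lemma}[Interior estimate]\label{interior}
There is $\varepsilon_0>0$ such that, if $\theta_0\in H^\infty$ and $\|\theta_0\|_{C^0}\leq\varepsilon_0$, then \eqref{problem} has a solution on $[0,1]$. It is unique among solutions with bounded derivatives, and it is closed if $\theta_0$ is. Moreover, for $t\in[0,1]$,
\begin{gather}
\|\theta_t\|_{C^0}\leq C\|\theta_0\|_{C^0}\,,\qquad\|\theta_t\|^2+\int_0^1\|\nabla\theta_s\|^2ds\leq C\|\theta_0\|^2\,,\label{short}\\
\|\theta_1\|_{H^k}\leq C_k\|\theta_0\|\,.\label{gain}
\end{gather}
\end{lemma}

\begin{proof}
The second order part of $dN(\theta)$ has coefficients of size $O(|\theta|)$. So there is $\varepsilon_1>0$ such that \eqref{problem} is a strongly parabolic quasilinear system on all $p$-forms while $\|\theta\|_{C^0}\leq\varepsilon_1$. In this range the Moser product inequalities give
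$$
\|\nabla^kN(\theta)-a(\theta)\nabla^{k+1}\theta\|\leq C_k(1+\|\nabla\theta\|_{C^0})\|\theta\|_{H^k}\,.
$$
We differentiate \eqref{problem} $k$ times, pair with $\nabla^k\theta$ and integrate by parts once. The term $a(\theta)\nabla^{k+1}\theta$ contributes at most $C\varepsilon_1\|\nabla^{k+1}\theta\|^2$, with $C$ independent of $k$. After decreasing $\varepsilon_1$ we get, for all $k$,
\begin{equation}\label{energy}
\frac d{dt}\|\nabla^k\theta\|^2+\|\nabla^{k+1}\theta\|^2\leq C_k(1+\|\nabla\theta\|_{C^0}^2)\|\theta\|_{H^k}^2\,.
\end{equation}
For $k=0$ the factor $1+\|\nabla\theta\|_{C^0}^2$ is not needed.

The usual theory of strongly parabolic systems \cite[Chapter 15]{Taylor}, applied in uniform charts, gives a short-time solution in $H^\infty$, unique among solutions with bounded derivatives. By \eqref{energy} it continues as long as $\|\theta\|_{C^0}$ stays below $\varepsilon_1/2$ and $\|\nabla\theta\|_{C^0}$ stays bounded. The form $d\theta_t$ solves the heat equation, so closedness is preserved.

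To control these two norms, set for $T\leq1$
$$
m=m(T)=\sup_{0\leq t\leq T}\big(\|\theta_t\|_{C^0}+t^{3/4}\|\theta_t\|_{C^{3/2}}\big)\,,
$$
and suppose that $m\leq\varepsilon_1$. By interpolation $\|\theta_s\|_{C^{1/2}}\leq Cms^{-1/4}$ and $\|\theta_s\|_{C^1}\leq Cms^{-1/2}$. So $N_s=N(\theta_s)$ satisfies
$$
\|N_s\|_{C^0}\leq Cm^2s^{-1/2}\,,\qquad\|N_s\|_{C^{1/2}}\leq Cm^2s^{-3/4}\,.
$$
Write $\theta_t=e^{-t\Delta}\theta_0+dU_t$ with $U_t=\int_0^te^{-(t-s)\Delta}N_s\,ds$. By \eqref{smoothing},
$$
\|U_t\|_{C^1}\leq Cm^2\int_0^t(t-s)^{-1/2}s^{-1/2}ds\leq Cm^2\,.
$$
The part of $U_t$ with $s\leq t/2$ has $C^{5/2}$-norm at most
$$
Cm^2t^{-5/4}\int_0^ts^{-1/2}ds\leq Cm^2t^{-3/4}\,.
$$
For $\rho\in(0,1]$, split the part with $s\geq t/2$ according to whether $t-s\leq\rho^2$ or not. By \eqref{smoothing} with $\mu=\frac12$, the first piece has $C^2$-norm at most $Cm^2t^{-3/4}\rho^{1/2}$. The second has $C^3$-norm at most $Cm^2t^{-3/4}\rho^{-1/2}$. Taking $\rho=1$, and then $\rho$ equal to the distance between two given points, we see that this part also has $C^{5/2}$-norm at most $Cm^2t^{-3/4}$. Hence
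$$
m\leq C\|\theta_0\|_{C^0}+Cm^2\,.
$$
The function $m(T)$ is continuous and $m(0)=\|\theta_0\|_{C^0}$. For $\varepsilon_0$ small it follows that $m\leq C\|\theta_0\|_{C^0}<\varepsilon_1/2$, and that the solution exists on $[0,1]$. Together with the case $k=0$ of \eqref{energy}, this proves \eqref{short}.

On $[\frac14,1]$ we now have $\|\nabla\theta\|_{C^0}\leq C$. Put $t_k=\frac12-2^{-k-1}$ for $k\geq1$. Suppose that $\int_{t_k}^1\|\theta\|_{H^k}^2\leq C_k\|\theta_0\|^2$, which holds for $k=1$. Then $\|\theta\|_{H^k}\leq C_k\|\theta_0\|$ at some time in $[t_k,t_{k+1}]$. Starting from that time, \eqref{energy} bounds both $\|\theta_1\|^2_{H^k}$ and $\int_{t_{k+1}}^1\|\theta\|^2_{H^{k+1}}$ by $C_k\|\theta_0\|^2$. So \eqref{gain} follows by induction.
\end{proof}

Thus, as long as the solution satisfies $\|\theta\|_{C^0}\leq\varepsilon_0$, we have
\begin{equation}\label{delay}
\|\theta_t\|_{H^k}+\|\theta_t\|_{C^k}\leq C_k\|\theta_{t-1}\|\qquad\mbox{for }t\geq1\,.
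\end{equation}
This reduces long-time existence to an $L^2$-bound.

\begin{lemma}[Continuation]\label{continuation}
Given $\varepsilon_*\in(0,\varepsilon_0]$ and $K\geq1$, there are $\delta,C'>0$ with the following property. Let $[\theta_0]\leq\varepsilon\leq\delta$. Suppose that $\|\theta_t\|\leq K\varepsilon$ on every interval $[0,T)$ on which the solution exists and satisfies $\|\theta_t\|_{C^0}\leq\varepsilon_*$. Then the solution exists for all time and $[\theta_t]\leq C'\varepsilon\leq\varepsilon_*$.
\end{lemma}

\begin{proof}
Let $[0,T)$ be the largest such interval, and suppose that $T$ is finite. By lemma \ref{interior} the solution extends to $[0,T+1)$. On this interval $\|\theta_t\|_{C^0}\leq CK\varepsilon$, by \eqref{short} for $t\leq1$ and by \eqref{gain}, applied from time $t-1$, for $t\geq1$. If $CK\delta<\varepsilon_*$, this contradicts the maximality of $T$. So $T=\infty$, and the same bound holds for all $t$.
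\end{proof}

\begin{proof}[Proof of part {\rm A}]
Take $\varepsilon_*=\varepsilon_0$ and work on an interval where $\|\theta_t\|_{C^0}\leq\varepsilon_*$. Let $\beta_t\in H^\infty$ solve $\partial_t\beta=-\Delta\beta+N(\theta)$ with initial value $\beta_0$. Then $d\beta_t=\theta_t$, and
\begin{equation}\label{primitive}
\frac d{dt}\|\beta\|^2\leq-2\|\theta\|^2+2\|\beta\|\,\|N(\theta)\|\,.
\end{equation}
We have $\|N(\theta)\|\leq C\|\theta\|_{C^0}\|\nabla\theta\|$. So \eqref{short} gives $\int_0^1\|N(\theta_s)\|\,ds\leq C\varepsilon^2$, and \eqref{delay} gives $\|N(\theta_t)\|\leq C\|\theta_{t-1}\|^2$ for $t\geq1$. By \eqref{primitive} the continuous function
$$
Y(t)=\sup_{s\leq t}\|\beta_s\|^2+\int_0^t\|\theta_s\|^2ds
$$
satisfies $Y\leq2\varepsilon^2+CY^{1/2}(\varepsilon^2+Y)$, and $Y(0)\leq\varepsilon^2$. For $\delta$ small this forces $Y\leq3\varepsilon^2$.

By \eqref{short} we have $\|\theta_t\|^2\leq C\int_{t-1}^t\|\theta_s\|^2ds\leq C\varepsilon^2$ for $t\geq1$, and $\|\theta_t\|\leq C\varepsilon$ for $t\leq1$. So lemma \ref{continuation} applies. The solution exists for all time, $[\theta_t]\leq C\varepsilon$, and $\int_0^\infty\|\theta_t\|^2dt\leq3\varepsilon^2$.

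It remains to prove the pointwise decay in time. Since $\theta_t$ is closed, for $t\geq1$ we have
$$
\frac d{dt}\|\theta_t\|^2=-2\|d^*\theta_t\|^2+2\la d^*\theta_t,N(\theta_t)\ra\leq\|N(\theta_t)\|^2\leq C\|\theta_{t-1}\|^2\|\theta_t\|^2\,.
$$
In the last step we used $\|N(\theta)\|\leq C\|\theta\|\,\|\nabla\theta\|_{C^0}$ and \eqref{delay}. Gronwall's lemma gives $\|\theta_t\|^2\leq C\|\theta_s\|^2$ for $1\leq s\leq t$. Integrating in $s$, we find $(t-1)\|\theta_t\|^2\leq C\varepsilon^2$. Now \eqref{decay} follows from \eqref{delay}.
\end{proof}

\begin{proof}[Proof of part {\rm B}]
Choose $\varepsilon_*\leq\varepsilon_0$ so small that two conditions hold. First, the fibre Hessian of $W$ lies between $\frac12$ and $2$ on $\{|\theta|\leq\varepsilon_*\}$. Second, \eqref{Rbound} holds and gives $\|R\|\leq\frac12\|Z\|$ when $\|\theta\|_{C^0}\leq\varepsilon_*$. Put $E(\theta)=\int_MW(\theta)$. For forms of $C^0$-norm at most $\varepsilon_*$ we then have
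\begin{gather}
\tfrac14\|\theta-\theta'\|^2\leq E(\theta)-E(\theta')-\la G(\theta'),\theta-\theta'\ra\leq\|\theta-\theta'\|^2\,,\label{convex}\\
\tfrac12\|\theta-\theta'\|^2\leq\la G(\theta)-G(\theta'),\theta-\theta'\ra\,.\label{monotone}
\end{gather}
In particular $\frac14\|\theta\|^2\leq E(\theta)\leq\|\theta\|^2$. We write $Z_t=Z(\theta_t)$ and $R_t=R(\theta_t)$.

\smallskip
\noindent{\em Long-time existence.} While $\|\theta_t\|_{C^0}\leq\varepsilon_*$,
$$
\frac d{dt}E(\theta_t)=-\la Z_t,Z_t+R_t\ra\leq-\tfrac12\|Z_t\|^2\,.
$$
So $\|\theta_t\|\leq2\|\theta_0\|$, and lemma \ref{continuation} gives a global solution with $[\theta_t]\leq C[\theta_0]\leq\varepsilon_*$. Moreover
\begin{equation}\label{dissipation}
\int_0^\infty\|Z_t\|^2dt\leq2\|\theta_0\|^2\,.
\end{equation}
Integrating the primitive of the velocity, we obtain
$$
\theta_t=\theta_0+dB_t\,,\qquad B_t=-\int_0^t(Z_s+R_s)\,ds\,,\qquad\|B_t\|\leq C\sqrt t\,.
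$$

\smallskip
\noindent{\em The limit.} By \eqref{dissipation} there are times $t_i\to\infty$ with $t_i\|Z_{t_i}\|^2\to0$. By \eqref{delay} a subsequence of $\theta_{t_i}$ converges to some $\theta_\infty\in H^\infty$, weakly in every $H^k$ and smoothly on compact sets. Then $\|\theta_\infty\|_{C^0}\leq C[\theta_0]$ and $Z(\theta_\infty)=0$. Also $\theta_\infty\in\theta_0+\B^p$, because $\B^p$ is weakly closed.

The equation $Z(\theta)=0$ says that $G(\theta)$ is orthogonal to $\B^p$. So by \eqref{monotone} it has at most one solution in $\theta_0+\B^p$ with $C^0$-norm at most $\varepsilon_*$. This is the asserted characterization of $\theta_\infty$. It shows that $\theta_\infty=0$ exactly when $\theta_0\in\B^p$.

\smallskip
\noindent{\em Convergence.} Given $\eta>0$, write $\theta_0-\theta_\infty=d\gamma+\zeta$ with $\gamma$ compactly supported and $\|\zeta\|\leq\eta$. Then $\theta_t-\theta_\infty=d(B_t+\gamma)+\zeta$, and \eqref{monotone} gives
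$$
\begin{aligned}
\tfrac12\|\theta_t-\theta_\infty\|^2&\leq\la Z_t,B_t+\gamma\ra+\la G(\theta_t)-G(\theta_\infty),\zeta\ra\\
&\leq\|Z_t\|\big(C\sqrt t+\|\gamma\|\big)+C\eta\,.
\end{aligned}
$$
Taking $t=t_i\to\infty$ and then $\eta\to0$, we find that $\theta_{t_i}\to\theta_\infty$ strongly in $L^2$. Since $E(\theta_t)$ is nonincreasing, it tends to $E(\theta_\infty)$ as $t\to\infty$. As $\la G(\theta_\infty),\theta_t-\theta_\infty\ra=0$, inequality \eqref{convex} shows that $\theta_t\to\theta_\infty$ in $L^2$. Interpolation with \eqref{delay} gives convergence in every $H^k$.

\smallskip
\noindent{\em Decay.} Suppose finally that $\theta_0=d\beta_0$ with $\beta_0\in L^2$, and put $\beta_t=\beta_0+B_t$, so that $d\beta_t=\theta_t$. For $t\geq1$, by \eqref{monotone}, \eqref{Rbound} and \eqref{delay},
$$
\begin{aligned}
\frac d{dt}\|\beta_t\|^2&=-2\la\theta_t,G(\theta_t)\ra-2\la\beta_t,R_t\ra\\
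&\leq-\|\theta_t\|^2+C\|\beta_t\|\,\|\theta_{t-1}\|\,\|Z_t\|\\
&\leq-\|\theta_t\|^2+\tfrac12\|\theta_{t-1}\|^2+C\|Z_t\|^2\|\beta_t\|^2\,.
\end{aligned}
$$
Integrating from $1$ to $t$ yields
$$
\|\beta_t\|^2+\frac12\int_1^t\|\theta_s\|^2ds\leq\|\beta_1\|^2+2\|\theta_0\|^2+C\int_1^t\|Z_s\|^2\|\beta_s\|^2ds\,.
$$
By \eqref{dissipation} and Gronwall's lemma the left-hand side is bounded, so $\int_0^\infty\|\theta_s\|^2ds<\infty$. The monotonicity of $E$ gives $t\|\theta_t\|^2\leq4\int_0^t\|\theta_s\|^2ds$. Together with \eqref{delay}, this proves \eqref{decay}.
\end{proof}

\end{document}
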